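# Prismatic crystals and $p$-connections: the optimal Frobenius hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a closed subscheme of the special fibre of a smooth formal scheme $Y$ over a crystalline prism. Yu described the prismatic crystals on $X$, and their cohomology, by $p$-connections on a sheaf of prismatic envelopes. He assumed that the immersion is Koszul-regular and that Frobenius lifts to $Y/p^2$. We obtain this description for arbitrary $X$, assuming only that $X\to Y$ extends to the Witt scheme $W_2(X)$. For smooth $X$, and for normal or reduced l.c.i. varieties, we prove that this condition is also necessary, whatever sheaf of rings is used.

## 1. Introduction

### Setting

Let $A$ be a crystalline prism, that is, a $p$-complete $p$-torsion-free $\delta$-ring. The prime $p=2$ is allowed. Let $Y$ be a smooth $p$-adic formal $A$-scheme, with special fibre $Y_0$, cotangent bundle $\Omega$ and tangent bundle $T_Y$. Let $X\subset Y_0$ be a closed subscheme. We regard sheaves on $X$ as sheaves on $Y$ supported on $X$.

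Give the prismatic site $(X/A)_\Delta$ of [BS] the flat topology, and let $\nu$ be its projection to $X_{\text{ét}}$. A *crystal killed by $p^n$* assigns a $B/p^n$-module to each object $B$, compatibly with base change. A *crystal* is a system $(\mathcal E_n)$ of these with $\mathcal E_{n+1}/p^n=\mathcal E_n$, identified with its limit. This includes vector bundles and all crystals killed by a power of $p$.

Let $\mathcal Q$ be a sheaf of commutative $\mathcal O_Y$-algebras with a derivation $\nabla:\mathcal Q\to\mathcal Q\otimes\Omega$ extending $p\,d$. A *$p$-connection* on a $\mathcal Q$-module $\mathcal M$ is an additive map $\nabla:\mathcal M\to\mathcal M\otimes\Omega$ satisfying the Leibniz rule. All $p$-connections, including that of $\mathcal Q$, are required to be integrable and quasi-nilpotent. This means that if $\nabla=\sum\nabla_j\,dt_j$ in étale coordinates, then the $\nabla_j$ commute and are locally nilpotent modulo $p$. We use two categories:

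- $\mathrm{VMIC}(\mathcal Q)$ consists of the locally finite projective $\mathcal Q$-modules with $p$-connection.
- $\mathrm{MIC}(\mathcal Q)$ consists of the systems $(\mathcal M_n)$ of $\mathcal Q/p^n$-modules with $p$-connection, quasi-coherent over $\mathcal O_Y/p^n$, with $\mathcal M_{n+1}/p^n=\mathcal M_n$. We identify such a system with its limit.

### Previous results

Ogus [O] described crystals and their cohomology by $p$-connections on the prismatic envelope when $X$ is smooth and Frobenius lifts to $Y$. Wang [W] treated $X=Y_0$ with a Frobenius lift only modulo $p^2$. Tsuji [Ts] treated closed immersions into an affine $Y$ with fixed coordinates, with no regularity assumption beyond the existence of the envelope, over any prism above the $q$-crystalline prism. He globalized the cohomology by simplicial descent.

The strongest global result for embedded schemes that I know is the following.

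**Theorem** (Yu [Y1, Theorem 1.1]). *Suppose that $X$ is separated and of finite type, that $X\subset Y_0$ is Koszul-regular, and that $Y/p^2$ has a Frobenius lift compatible with that of $A$. Then the local prismatic envelopes glue to a sheaf $\Delta_Y(X)$. Crystals in vector bundles are equivalent to $\mathrm{VMIC}(\Delta_Y(X))$, and $R\nu_*$ is computed by the de Rham complex.*

Two further results are related. Bhatt [B, Theorem 5.1.11] reports work with Heuer, Petrov and Vologodsky that identifies crystals with $I$-connections on a lift, up to a gerbe twist, over so-called $\varphi$-crystalline prisms. In our setting this concerns $X=Y_0$; we neither use it nor recover it. In the converse direction, Yu [Y2] proved, confirming a conjecture of Bhatt and Lurie, that a splitting of the Hodge–Tate gerbe of a smooth variety yields a Frobenius lift on some lift of the variety modulo $p^2$.

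### New results

Make the sheaf $W_2(\mathcal O_X)$ of length-two Witt vectors an $A$-algebra by $a\mapsto(a,\delta a)$.

**Definition.** A *Frobenius lift along $X$* is an $A$-algebra homomorphism
$$\sigma:\mathcal O_Y\to W_2(\mathcal O_X),\qquad r\mapsto (r|_X,\ s(r)).$$
Equivalently, it is an extension of $X\to Y$ to an $A$-morphism $W_2(X)\to Y$.

The kernel of $W_2(\mathcal O_X)\to\mathcal O_X$ is the square-zero ideal $F_{X*}\mathcal O_X$. So such lifts exist locally, and the obstruction to a global one is a class
$$o(X,Y)\in H^1\big(X,F_X^*(T_Y|_X)\big).$$
A Frobenius lift $\phi$ on $Y/p^2$ gives one, by $s(r)=(\phi(r)-r^p)/p$. For $X=Y_0$ the two notions agree; compare Terentiuk's use in [Te] of maps from $W_2(X)$ to a lift of $X$.

**Theorem A.** *Let $X\subset Y_0$ be any closed subscheme, and let $\sigma$ be a Frobenius lift along $X$.*

1. *There is a canonical sheaf $\mathcal P=\mathcal P_\sigma$ of $\mathcal O_Y$-algebras on $X$ with a $p$-connection. Locally it is the prismatic envelope of $X$ for every $\delta$-structure on $Y$ that reduces to $s$ along $X$.*
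2. *There is an $A$-linear tensor equivalence $\mathbb E$ from $\mathrm{MIC}(\mathcal P)$ to the category of crystals on $(X/A)_\Delta$. It commutes with étale localization and restricts to an exact, rank-preserving equivalence on vector bundles.*
3. *There is a natural isomorphism $R\nu_*\mathbb E(\mathcal M)\simeq(\mathcal M\otimes\Omega^\bullet,\nabla)$.*
4. *If $Y$ is only a smooth scheme over $A/p^{n+1}$, with $n\ge1$, then $\mathcal P/p^n$ is still defined, and (2) and (3) hold for objects killed by $p^n$.*

Parts (1)–(3) contain Yu's theorem. Part (4) is an embedded analogue of Wang's truncated theorem, which for $X=Y_0$ has one more power of $p$.

For the converse we make precise what a description by $p$-connections means. A *realization* of $\mathrm{VMIC}(\mathcal Q)$ on $X$ is a family of functors
$$\Phi_U:\mathrm{VMIC}(\mathcal Q|_U)\to\{\text{crystals in vector bundles on }X\cap U\},\qquad U\subset Y\text{ open}.$$
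They must be $A$-linear and symmetric monoidal, preserve short exact sequences, and commute with restriction. They must also be $\mathcal O_Y$-linear modulo $p$:

> **(L)** If $\alpha\equiv r\alpha'\pmod p$ for morphisms $\alpha,\alpha'$ and $r\in\mathcal O_Y(U)$, then $\Phi_U(\alpha)\equiv r\,\Phi_U(\alpha')\pmod p$.

Call a reduced variety in characteristic $p$ *weakly normal* if, on every open subset, a rational function with regular $p$-th power is regular. Normal varieties have this property.

**Theorem B.** *Assume that $X$ is smooth over $A/p$, or that $A=W(k)$ with $k$ a perfect field and $X$ is reduced and either l.c.i. or weakly normal. The following are equivalent.*

1. *$o(X,Y)=0$.*
2. *For some $\mathcal Q$, there is a realization of $\mathrm{VMIC}(\mathcal Q)$ on $X$ that is an equivalence.*
3. *There is a realization of $\mathrm{VMIC}(\mathcal O_Y)$ on $X$.*

*If $A=W(k)$ with $k$ algebraically closed, this remains true with condition (L) omitted.*

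So for these $X$ the hypothesis of Theorem A cannot be weakened. For arbitrary $X$, Proposition 6 gives an exact criterion for condition (3), but I do not prove that it is equivalent to (1).

The new hypothesis is strictly weaker than Yu's, and it can fail.

**Corollary C.** *Let $\mathsf X$ be a geometrically integral projective curve, with arbitrary singularities, in a smooth variety $\mathsf Y$ over a number field. At almost every finite place, with residue field $k$, reduction and completion give a pair $X\subset Y$ over $W(k)$.*

1. *If $T_{\mathsf Y}|_{\mathsf X}$ is ample, then Theorem A applies at almost all places. This holds for every curve other than a line on a smooth quadric of dimension at least $3$. In that case no open neighbourhood of $X$ in $Y/p^2$ has a Frobenius lift.*
2. *If $\mathsf X$ is smooth and $\Omega_{\mathsf Y}|_{\mathsf X}$ is ample, then the conditions of Theorem B fail at almost all places.*

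We use Witt vectors to describe prismatic objects, following Drinfeld [D] and Bhatt–Lurie [BL]. The linearization argument in §4 is the classical one from crystalline cohomology, used for prisms in [O] and [Ts]. The main new steps are Propositions 2 and 6.

## 2. An envelope depends only on $\delta$ modulo the ideal

Call a ring *admissible* if it is $p$-complete and $p$-torsion-free. If $C$ is admissible, so are $W_m(C)$ and $W(C)$. Write $F$ and $V$ for the Frobenius and Verschiebung of $W$, so that $FV=p$. We use two known facts.

**(W1)** [BS, Remark 2.7]. If $S$ is a $\delta$-ring, each ring homomorphism $f:S\to C$ is the zeroth component of a unique $\delta$-homomorphism $\tilde f:S\to W(C)$.

**(W2)** [D, Lemma 3.2.6 and §3.4], [BL, §3.4]. Over $\mathbf Z_p$, the morphism $F:W\to W$ is faithfully flat. The zeroth component identifies its kernel with $\mathbf G_a^\sharp=\operatorname{Spec}\mathbf Z_p\langle z\rangle$, where $\langle z\rangle$ denotes a divided power polynomial algebra.

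Let $S$ be a $p$-torsion-free $\delta$-ring and $J$ an ideal containing $p$. As in [Y1], let $\mathrm{Env}(S,J)$ be the $p$-completion of the $\delta$-subring of $S[1/p]$ generated by $S$ and $p^{-1}J$. It is initial among admissible $\delta$-$S$-algebras $B$ with $JB\subset pB$, because the preimage of $B$ under $S[1/p]\to B[1/p]$ is a $\delta$-subring containing these generators.

Taking $B=W(C)$ and using (W1), we get for every admissible ring $C$
$$\operatorname{Hom}_{\rm ring}(\mathrm{Env}(S,J),C)=\{f:S\to C\ :\ \tilde f(J)\subset pW(C)\}.\tag{1}$$
In particular, a homomorphism from an envelope to an admissible ring is determined by its restriction to $S$. The same holds for derivations, as one sees using $C[\epsilon]/(\epsilon^2)$. We refer to both statements as *uniqueness*.

**Lemma 1.** *Let $S$ be a $\delta$-ring and $C$ an admissible ring. Let $g:S\to W(C)$ be a ring homomorphism with zeroth component $f$. If $\delta g(x)\equiv g(\delta x)\pmod{pW(C)}$ for all $x$, then $g\equiv\tilde f\pmod{pW(C)}$.*

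*Proof.* We prove the congruence in $W_m(C)$ by induction on $m$. It is trivial for $m=1$. Assume it for $m$ and for all elements of $S$. Write $g(x)-\tilde f(x)=Vw$ and apply $F$:
$$pw=\big(g(x)^p-\tilde f(x)^p\big)+p\big(\delta g(x)-\tilde f(\delta x)\big).$$
In $W_m(C)$ both summands are divisible by $p^2$. Since $W_m(C)$ is $p$-torsion-free, $w$ is divisible by $p$ there. Hence $Vw$ is divisible by $p$ in $W_{m+1}(C)$. Division by $p$ is unique at each level, so the congruence passes to the limit. ∎

**Proposition 2.** *Let $(S,J)$ and $(S',J')$ be pairs as above. Let $h:S\to S'$ be a ring homomorphism with $h(J)\subset J'$ and $h(\delta x)\equiv\delta h(x)\pmod{J'}$ for all $x$. Then $h$ extends uniquely to a ring homomorphism $\mathrm{Env}(S,J)\to\mathrm{Env}(S',J')$.*

*In particular, up to unique isomorphism, the $S$-algebra $\mathrm{Env}(S,J)$ depends only on the map $\delta\bmod J:S\to S/J$.*

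*Proof.* Let $f:S'\to C=\mathrm{Env}(S',J')$ be the canonical map. By (1), $\tilde f(J')\subset pW(C)$. Hence $g=\tilde f\circ h$ satisfies the hypothesis of Lemma 1, and $\widetilde{fh}\equiv\tilde fh\pmod p$. So $\widetilde{fh}(J)\subset pW(C)$, and (1) gives the extension. For the last assertion, apply this to the identity of $S$ in both directions. ∎

This sharpens [Y1, Theorem 1.4], which says that the envelope depends only on $\delta$ modulo $p$.

## 3. Local structure

Fix $\sigma$. A *chart* is an affine formal scheme $\operatorname{Spf}R$, étale over $Y$, that admits étale coordinates $t=(t_1,\dots,t_d)$. Any affine formal scheme étale over a chart is again a chart. Let $I\subset R$ be the ideal of $X$, which contains $p$, and put $\bar R=R/I$. By étaleness, $\sigma$ extends uniquely to $R\to W_2(\bar R)$.

Call a $\delta$-$A$-algebra structure on $R$ *adapted* if $\delta\bmod I=s$. Adapted structures exist. Indeed, choose lifts $\delta(t_j)$ of $s(t_j)$ and extend by étaleness (cf. [BS, Lemma 2.18]). The resulting map $R\to W_2(\bar R)$ agrees with $\sigma$ on the $t_j$ and modulo a square-zero ideal, so it equals $\sigma$.

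Choose an adapted structure, with Frobenius $\phi$. For $B\in(\bar R/A)_\Delta$ with structure map $\beta:\bar R\to B/p$, put
$$P=\mathrm{Env}(R,I),\qquad K(B)=\mathrm{Env}(B\hat\otimes_AR,\ J_B),\qquad J_B=\ker(B\hat\otimes_AR\to B/p).$$
By the universal property, $P$ is a prism over $\bar R$, and $K(B)$ is the coproduct $B\sqcup P$ of such prisms.

The $\delta$-structure of $B\hat\otimes_AR$ modulo $J_B$ is encoded by a homomorphism to $W_2(B/p)$, and this is determined by $B$ and $\sigma$. So Proposition 2 shows that **the algebras $P$ and $K(B)$ are independent of the adapted structure, and are functorial in $B$ and in the chart.** The same holds for the map $P\to K(B)$.

Choose $a\in B^d$ lifting $\beta(t)$, and $c\in B^d$ lifting $\beta(s(t))-\delta(a)$. Let $C$ be an admissible $B$-algebra. By étaleness, the $A$-algebra maps $R\to C$ lifting $R\to B/p\to C/p$ are the maps $f_y$, for $y\in C^d$, determined by $f_y(t)=a+py$.

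**Proposition 3.** *For every admissible $B$-algebra $b:B\to C$ there is a natural bijection*
$$\operatorname{Hom}_B(K(B),C)\cong\{u\in W(C)^d:Fu=\tilde b(c)\}.$$
*The homomorphism corresponding to $u$ restricts to $f_{u_0}$ on $R$, where $u_0$ is the zeroth component of $u$.*

*Proof.* Over $B[y_1,\dots,y_d]^\wedge$ we have
$$f_y(\phi(t_j))=(a_j+py_j)^p+pf_y(\delta t_j)=\phi(a_j)+pc_j+p^2l_j(y)$$
for some $l_j\in B[y]^\wedge$, because $f_y(\delta t_j)\equiv\delta(a_j)+c_j\pmod p$.

Regard $W(C)$ as a $B$-algebra through $\tilde b$. By (W1) and the universal property, $\operatorname{Hom}_B(K(B),C)$ is the set of $v\in W(C)^d$ for which $f_v:R\to W(C)$ is a $\delta$-map. This condition says $Ff_v=f_v\phi$. These two homomorphisms agree on $A$ and modulo $p$, so they are equal exactly when they agree on $t$. The condition is therefore $Fv=\tilde b(c)+p\,l(v)$, that is,
$$F\big(v-V\,l(v)\big)=\tilde b(c).$$
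The map $v\mapsto u=v-V\,l(v)$ preserves zeroth components. It is bijective, since the equation $v=u+V\,l(v)$ determines the image of $v$ in $W_{m+1}(C)^d$ from its image in $W_m(C)^d$. ∎

Let $G=(\mathbf G_a^\sharp)^d$. Let $\tau:R\to R\langle z\rangle^\wedge$ be the Taylor homomorphism $r\mapsto\sum_\alpha p^{|\alpha|}\partial^\alpha(r)z^{[\alpha]}$, which sends $t$ to $t+pz$.

**Corollary 4.**

1. *Modulo each $p^n$, the spectrum of $K(B)$ is an fpqc $G$-torsor over that of $B$, and the coaction $K(B)\to K(B)\langle z\rangle^\wedge$ extends $\tau$. The formation of $K(B)$ commutes with completed base change in $B$.*
2. *The map $\tau$ extends to a coaction $P\to P\langle z\rangle^\wedge$, and $P\to K(B)$ is equivariant.*
3. *Let $R\to R'$ be a map of charts, and let $P'$ and $K'$ be the algebras attached to $R'$. Then $P'=P\hat\otimes_RR'$, and $K'(B)=K(B)$ for $B$ over $\bar R'$.*

*Proof.* By (W2), the fibre of $F:W^d\to W^d$ over the $B$-point $\widetilde{\mathrm{id}}_B(c)$ is an affine $G$-torsor over $B$. Its completed coordinate ring is admissible, so it equals $K(B)$ by Proposition 3. The action sends $f_y$ to $f_{y+z}$. This description commutes with base change, which proves part 1.

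For part 2, take the composite
$$P\to K(P)\to K(P)\langle z\rangle^\wedge\to P\langle z\rangle^\wedge.$$
The first map is the inclusion of the second factor of $P\sqcup P$, and the last comes from the codiagonal. The composite extends $\tau$. The coaction identities and the equivariance follow by uniqueness.

For part 3, extend $\delta$ from $R$ to $R'$. The admissible rings $P'$ and $P\hat\otimes_RR'$ represent the same functor by (1). For $K$, apply Proposition 3 with the same $t$, $a$ and $c$ on both charts. ∎

By coassociativity, each coaction has the form $x\mapsto\sum_\alpha\theta^\alpha(x)z^{[\alpha]}$, where the $\theta_j$ are commuting derivations and $\theta^\alpha(x)\to0$. Thus $\nabla=\sum\theta_j\,dt_j$ is a $p$-connection on $P$ and a $B$-linear $p$-connection on $K(B)$. Both extend $p\,d$. By uniqueness, they are independent of the coordinates and functorial in $B$ and in the chart.

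**Lemma 5.** *The functors $E\mapsto K(B)\otimes_BE$ and $N\mapsto N^\nabla$ are inverse equivalences between $B/p^n$-modules and $K(B)/p^n$-modules with $p$-connection. Moreover, $N^\nabla\to N\otimes_R\Omega^\bullet$ is a quasi-isomorphism.*

*Proof.* The formula $m\mapsto\sum\nabla^\alpha(m)z^{[\alpha]}$ identifies $p$-connections on $N$ with $G$-equivariant structures, and horizontal sections with invariants. The first assertion is therefore flat descent along a torsor.

The complex is $B$-linear, so the second assertion can be checked after a faithfully flat base change that trivializes the torsor. There the complex is the tensor product of a module with the divided power de Rham complex of $\mathbf Z_p\langle z\rangle$. The latter is homotopy equivalent to $\mathbf Z_p$, by $z^{[m]}dz\mapsto z^{[m+1]}$ in each variable. ∎

## 4. Proof of Theorem A

By Corollary 4, the algebras $P/p^n$ form a quasi-coherent sheaf with $p$-connection on $Y/p^n$. It is supported on $X$, since $P=0$ when $I=R$. Let $\mathcal P$ be the limit over $n$. This proves part (1).

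In Steps 1–3, all modules and crystals are killed by a fixed $p^n$.

**Step 1: linearization on a chart.** For a $P/p^n$-module $N$, put $L(N)(B)=K(B)\otimes_PN$. This is a crystal by Corollary 4. We claim that
$$N\xrightarrow{\ \sim\ }R\Gamma\big((\bar R/A)_\Delta,L(N)\big).\tag{2}$$

By faithfully flat descent, a crystal killed by $p^n$ is a sheaf with no higher cohomology on any object. Each $B\to K(B)$ is a cover, so $P$ covers the final object of the topos. Let $P^m$ be the coproduct of $m+1$ copies of $P$. Then the right side of (2) is computed by
$$L(N)(P^\bullet)=(P^\bullet\sqcup P)\otimes_PN.$$
The cosimplicial $P$-algebra $P^\bullet\sqcup P$ is the Čech conerve of $P\to P\sqcup P$. This map has a retraction, so the conerve is $P$-linearly homotopy equivalent to $P$. This proves (2).

**Step 2: the equivalence on a chart.** For a $P/p^n$-module $M$ with $p$-connection, define
$$\mathbb E(M)(B)=(K(B)\otimes_PM)^\nabla.$$
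Lemma 5 gives a horizontal isomorphism
$$K(B)\otimes_B\mathbb E(M)(B)\xrightarrow{\ \sim\ }K(B)\otimes_PM.\tag{3}$$
Since $K(B)/p^n$ is faithfully flat over $B/p^n$, it follows that $\mathbb E(M)$ is a crystal. It also follows that $\mathbb E$ commutes with tensor products and with reduction modulo powers of $p$.

For a crystal $\mathcal E$, put $\mathbb D(\mathcal E)=\Gamma((\bar R/A)_\Delta,K\otimes\mathcal E)$. This is a $P$-module with the operator $\nabla\otimes1$. The operator is integrable and quasi-nilpotent, because global sections inject into the sections over the cover $P$. The crystal property gives
$$K(B)\otimes_B\mathcal E(B)=\mathcal E(B\sqcup P)=K(B)\otimes_P\mathcal E(P),$$
so $K\otimes\mathcal E=L(\mathcal E(P))$. By (2), $\mathbb D(\mathcal E)=\mathcal E(P)$, and the natural horizontal map $L(\mathbb D\mathcal E)\to K\otimes\mathcal E$ is an isomorphism. Taking horizontal sections gives $\mathbb E\mathbb D\mathcal E\cong\mathcal E$. Conversely, (3) and (2) give
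$$\mathbb D\mathbb EM\cong\Gamma(L(M))=M,$$
compatibly with $\nabla$. So $\mathbb E$ is an equivalence.

If $M$ is finite projective, then by (3) each $\mathbb E(M)(B)$ is finite projective of the same rank. The converse holds because $M=\mathbb E(M)(P)$. The same two identities show that short exact sequences of vector bundles correspond. Condition (L) also follows from (3), because the map $R\to K(B)/p$ factors through $\beta$.

**Step 3: globalization.** The functor $\mathbb E$ and the complex $K(B)\otimes_PM\otimes_R\Omega^\bullet$ involve only the algebras $P$ and $K(B)$ and their connections. By §3, they are independent of all choices and commute with maps of charts. Crystals and quasi-coherent modules with $p$-connection both satisfy étale descent. So the equivalences of Step 2 glue.

The complexes likewise glue to a complex of crystals $\mathcal L^\bullet$, and $\mathcal L^j=L(M\otimes\Omega^j)$ on each chart. By Lemma 5, $\mathcal L^\bullet$ is a resolution of $\mathbb E(\mathcal M)$. By (2), each $\mathcal L^j$ is $\nu_*$-acyclic, and the natural map of complexes $\mathcal M\otimes\Omega^\bullet\to\nu_*\mathcal L^\bullet$ is an isomorphism. Hence
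$$R\nu_*\mathbb E(\mathcal M)\simeq\mathcal M\otimes\Omega^\bullet.$$

**Step 4: passage to the limit.** All these functors and maps of complexes are compatible as $n$ varies. This gives part (2).

The system $\mathbb E(\mathcal M_n)$ has surjective transition maps and no higher cohomology on each prism. The same holds for $\mathcal M_n\otimes\Omega^j$ on each chart. So the limits of these systems are derived limits. Since $R\nu_*$ commutes with $R\lim$, part (3) follows.

**Step 5: truncated $Y$.** Suppose that $Y$ is smooth over $A/p^{n+1}$. Lift each chart to a $p$-completely smooth $A$-algebra $R$, and form $P$ and $K(B)$. A map of charts lifts to a $p$-completely étale map $h:R\to R'$. This lift respects $\sigma$, because $\sigma$ factors through $R/p^2$. So $h$ induces maps on $P$ and on $K(B)$.

A second lift $h'$ satisfies $h'(t)=h(t)+pe$ with $e\in(p^nR')^d$. For $\alpha\ne0$ we have $e^{[\alpha]}\in p^nR'$. By uniqueness, for $x$ in $P$ or in $K(B)$,
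$$h'(x)=\sum_\alpha h(\theta^\alpha x)\,e^{[\alpha]}\equiv h(x)\pmod{p^n}.$$
The two lifts also agree on $\Omega/p^n$. Thus $P/p^n$ and $K(B)/p^n$, with their connections, are functorial in the truncated chart. Steps 1–3 now apply unchanged, which proves part (4). ∎

## 5. Proof of Theorem B

In this section no global $\sigma$ is given. Let $\mathcal H=\nu_*(\mathcal O_\Delta/p)$, a sheaf of $\mathcal O_X$-algebras. We recover a Frobenius lift from a realization by applying it to certain unipotent $p$-connections.

**Proposition 6.** *Let $X\subset Y_0$ be any closed subscheme. A realization of $\mathrm{VMIC}(\mathcal O_Y)$ on $X$ exists if and only if the structure map $\mathcal O_Y\to\mathcal H$ lifts to an $A$-algebra homomorphism $\mathcal O_Y\to W_2(\mathcal H)$.*

*A family $\Phi$ satisfying all the conditions except (L) still determines an $A$-algebra homomorphism $\mathcal O_Y\to W_2(\mathcal H)$.*

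*Proof.* Let $\Phi$ be a family as in the last sentence. Fix an affine open $U=\operatorname{Spf}R$ and a prism $B$ over $X\cap U$. Write $\omega(M)=\Phi_U(M)(B)$.

*Test objects.* For $r_1,\dots,r_m\in R$, consider
$$D=D(r_1,\dots,r_m)=R\langle z_1,\dots,z_m\rangle\subset R[1/p][\xi_1,\dots,\xi_m],\qquad z_j=\frac{\xi_j-r_j}{p}.$$
Let $\nabla$ act by $p\,d$ on coefficients and kill the $\xi_j$. Then $\nabla z_j=-dr_j$, so $\nabla$ preserves $D$. The part $D_{\le N}$ of degree at most $N$ in $z$ is an iterated extension of trivial $p$-connections. It therefore lies in $\mathrm{VMIC}(\mathcal O_U)$.

Put
$$E=E(r_1,\dots,r_m)=\operatorname{colim}_N\omega(D_{\le N}).$$
Since $\omega$ is $A$-linear and symmetric monoidal, $E$ is a commutative $B$-algebra, functorial for horizontal $R$-algebra maps between the $D$'s. Horizontal sections give an $A$-algebra map $D^\nabla\to E$, and we write $\xi_j$ also for the image of $\xi_j$. By exactness, $B\subset E$, and both $E$ and $E/B$ are colimits of finite projective $B$-modules. So $E$ is $p$-torsion-free and $B/p\to E/p$ is injective.

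*A Witt vector attached to $r\in R$.* The derivation $\partial=\partial/\partial z$ of $D(r)$ is $R$-linear and horizontal. It gives exact sequences
$$0\to R\to D(r)_{\le N}\xrightarrow{\partial}D(r)_{\le N-1}\to0.$$
Hence it induces a $B$-linear derivation of $E(r)$ and an exact sequence
$$0\to B\to E(r)\xrightarrow{\partial}E(r)\to0,$$
which stays exact modulo $p$.

Choose $y\in E(r)$ with $\partial y=1$. Since $\partial\xi=p$, we have $\xi=a+py$ with $a\in B$. Since $\partial(y^p)\equiv0\pmod p$, the class of $y^p$ lies in $B/p$. Define
$$\sigma_B(r)=\big(a,\ \delta(a)+y^p\big)\in W_2(B/p).$$
Any other choice has the form $(a+pe,\ y-e)$ with $e\in B$. Modulo $p$ we have $\delta(a+pe)\equiv\delta(a)+e^p$ and $(y-e)^p\equiv y^p-e^p$. So $\sigma_B(r)$ does not depend on the choice.

*The map $\sigma_B$ is an $A$-algebra homomorphism.* Let $g$ be a polynomial in two variables over $A$, with partial derivatives $g_1,g_2$, and let $r=g(r_1,r_2)$. The substitution $\xi\mapsto g(\xi_1,\xi_2)$ sends $z$ to
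$$\frac{g(r_1+pz_1,\ r_2+pz_2)-g(r_1,r_2)}p\in(z_1,z_2)R[z_1,z_2].$$
This element has divided powers in $D(r_1,r_2)$. So the substitution defines a horizontal algebra map $D(r)\to D(r_1,r_2)$. We also have the inclusions $D(r_j)\subset D(r_1,r_2)$. Applying $\omega$ gives, in $E(r_1,r_2)$,
$$a+py=g(a_1+py_1,\ a_2+py_2).$$
Thus $a\equiv g(a_1,a_2)\pmod{pB}$, and after changing $y$ we may assume equality. Dividing by $p$ gives $y\equiv\sum_jg_j(a_1,a_2)y_j\pmod p$. Therefore
$$y^p=\sum_jg_j(a_1,a_2)^p\,y_j^p\quad\text{in }B/p.$$

Let $w:B\to W_2(B/p)$ be the $A$-algebra map $x\mapsto(x,\delta x)$. Then $\sigma_B(r)=w(a)+V(y^p)$. The image of $V$ has square zero, and $w(x)V(e)=V(x^pe)$. Taylor's formula now gives
$$g\big(\sigma_B(r_1),\sigma_B(r_2)\big)=w(a)+V\Big(\sum_jg_j(a_1,a_2)^py_j^p\Big)=\sigma_B(r).$$
Taking for $g$ a sum, a product or a constant proves the claim.

The maps $\sigma_B$ are natural in $B$ and in $U$, so they define a homomorphism $\mathcal O_Y\to W_2(\mathcal H)$. The two morphisms $\xi,1:R\to D(r)_{\le1}$ satisfy $\xi\equiv r\cdot1\pmod p$. If (L) holds, it follows that $a\bmod p$ is the image of $r$ in $B/p$. The homomorphism then lifts the structure map.

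*The converse.* Suppose that a lift $\mathcal O_Y\to W_2(\mathcal H)$ is given. For a chart $R$ and a prism $B$ over $\bar R$, it gives a $B$-algebra map $B\hat\otimes_AR\to W_2(B/p)$. This is a Frobenius lift along the subscheme defined by $J_B$, over the base prism $B$. Let $K(B)$ be the corresponding envelope.

Apply §3 with $(A,R,I)$ replaced by $(B,B\hat\otimes_AR,J_B)$. It shows that $K(B)$ is a $G$-torsor over $B$. This torsor is functorial by Proposition 2, and it is compatible with base change and change of chart by Proposition 3. By Lemma 5,
$$\Phi(M)(B)=\lim_n\,(K(B)\otimes_RM/p^n)^\nabla$$
satisfies the analogue of (3). It is therefore a realization, as in §4. ∎

**Lemma 7.** *Under the hypotheses of Theorem B there is an $\mathcal O_X$-algebra homomorphism $\lambda:\mathcal H\to\mathcal O_X$.*

*Proof.* Theorem A applies on every chart and gives $\mathcal H=(\mathcal P/p)^\nabla$ there. Since $\nabla$ is $\mathcal O_X$-linear modulo $p$, the sheaf $\mathcal H$ is quasi-coherent. If $X$ is smooth, we may compute $\mathcal H$ locally with a lift of $X$ in place of $Y$. Then $P=R$ and $\nabla\equiv0\pmod p$, so $\mathcal H=\mathcal O_X$.

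Now let $A=W(k)$ and let $X$ be reduced. The smooth locus is dense, and restriction to it defines a homomorphism $\lambda$ from $\mathcal H$ to the sheaf of rational functions. We show that $\lambda(h)$ is regular for each section $h$ over a chart. Choose a non-zero-divisor $g\in\bar R$ with $\bar R[1/g]$ smooth.

Suppose that $X$ is l.c.i. For a regular immersion, $P/p$ is faithfully flat over $\bar R$ [O, Theorem 2.3.8]. By quasi-coherence, $g^mh=x$ for some $m$ and some $x\in\bar R$. Then $x\in g^m(P/p)\cap\bar R=g^m\bar R$, so $\lambda(h)=x/g^m$ lies in $\bar R$.

Suppose that $X$ is weakly normal. Evaluating $h$ on the prism $W(\bar R_{\rm perf})$ gives an element of $\bar R_{\rm perf}$. It agrees with $\lambda(h)$ in $\bar R[1/g]_{\rm perf}$. So $\lambda(h)^{p^m}\in\bar R$ for some $m$, and hence $\lambda(h)\in\bar R$. ∎

*Proof of Theorem B.* Theorem A gives (1)⇒(2), with $\mathcal Q=\mathcal P_\sigma$; condition (L) was checked in Step 2. Composition with $\mathcal Q\otimes_{\mathcal O_Y}(-)$ gives (2)⇒(3). For (3)⇒(1), compose the homomorphism of Proposition 6 with $W_2(\lambda)$.

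Finally, let $k$ be algebraically closed and omit (L). We still obtain a homomorphism of sheaves of $W(k)$-algebras $\mathcal O_Y\to W_2(\mathcal O_X)$. Let $\rho:\mathcal O_Y\to\mathcal O_X$ be its zeroth component. At a closed point $x$, the composite $\mathcal O_{Y,x}\xrightarrow{\rho}\mathcal O_{X,x}\to k$ is a surjective $W(k)$-algebra map from a local ring. It is therefore evaluation at $x$. Since $X$ is reduced, $\rho$ is the restriction map, so we have a Frobenius lift along $X$. ∎

Theorem B concerns the given $Y$, which the Hodge–Tate gerbe of $X$ does not see. For example, let $X=Y_0$ be an ordinary elliptic curve. Frobenius lifts to $Y/p^2$ only if $Y/p^2$ is the canonical lift [MS, Appendix]. For every other $Y$ there is no realization, although $X$ itself is Frobenius-liftable.

## 6. Proof of Corollary C

Spread out the normalization of $\mathsf X$ and its conductor. At almost all places we get a finite birational map $\pi:\tilde X\to X$ from a smooth geometrically connected curve of fixed genus. We also get an effective divisor $Z$ of fixed degree with $\pi_*\mathcal O(-Z)\subset\mathcal O_X$. In this section $F$ denotes absolute Frobenius.

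Let $\mathcal V$ be the pullback to $\tilde X$ of $T_Y$ in case 1, and of $\Omega$ in case 2. By ampleness in characteristic zero and spreading out, $\operatorname{Sym}^m\mathcal V\otimes\mathcal A^{-1}$ is globally generated for some fixed $m$ and some line bundle $\mathcal A$ of positive degree.

A nonzero map from $F^*\mathcal V$ to a line bundle $\mathcal N$ therefore gives a nonzero map $\mathcal A^{p}\to\mathcal N^{m}$. This forces $\deg\mathcal N\ge p/m$. So at almost all places
$$\operatorname{Hom}\big(F^*\mathcal V,\ \Omega^1_{\tilde X}(Z)\big)=0.\tag{4}$$

**Case 1.** By (4) and Serre duality, $H^1(\tilde X,(F^*\mathcal V)(-Z))=0$. This group surjects onto $H^1(X,F^*(T_Y|_X))$, because $\pi_*\mathcal O(-Z)\subset\mathcal O_X$ has cokernel of finite length. Hence $o(X,Y)=0$.

Now let $\mathsf Y$ be a smooth quadric of dimension at least $3$ in the projective space of a vector space $\mathsf V$. With $\ell=\mathcal O(-1)$, the cotangent bundle is
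$$\ell\otimes(\ell^\perp/\ell)=\ell\wedge\ell^\perp,$$
a subbundle of $\bigwedge^2\mathsf V\otimes\mathcal O$. So the tautological line bundle on the space of cotangent directions defines a morphism to the projective space of $\bigwedge^2\mathsf V$. This morphism sends the cotangent directions at a point $x$ injectively to lines through $x$. If $\mathsf X$ is not a line, every line meets it in a finite set. The restriction of the morphism to the directions over $\mathsf X$ is then finite, so $T_{\mathsf Y}|_{\mathsf X}$ is ample.

Every nonzero effective divisor on the quadric $Y_0$ is ample, so it meets $X$. The complement of an open neighbourhood of $X$ thus has codimension at least $2$. Local Frobenius lifts on $Y/p^2$ form a torsor under a vector bundle on $Y_0$. A lift on such a neighbourhood would therefore extend to all of $Y/p^2$. This is impossible, because a Frobenius lift modulo $p^2$ implies Bott vanishing, which fails for smooth quadrics of dimension at least $3$ [BTLM].

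**Case 2.** Here $\tilde X=X$ and $Z=0$. Suppose that $\sigma$ exists. Compose it with the derivation
$$W_2(\mathcal O_X)\to F_*\Omega^1_X,\qquad(x_0,x_1)\mapsto x_0^{p-1}dx_0+dx_1.$$
As in the classical construction of $d\phi/p$, this gives an $\mathcal O_X$-linear map
$$F^*(\Omega|_X)\to\Omega^1_X,\qquad 1\otimes dr\mapsto r^{p-1}dr+d(s(r)).$$
The map is nonzero, since the Cartier operator sends the displayed form to $d(r|_X)$. This contradicts (4). Hence $o(X,Y)\ne0$, and Theorem B applies. ∎
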